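\documentclass{llncs}

\usepackage{amsmath,amssymb,stmaryrd,booktabs}

\newcommand{\LTL}{\ensuremath{\mathsf{LTL}}}
\newcommand{\Lall}[1]{\ensuremath{\mathsf{LTL}^{\Box,\bigcirc}_{\mathit{#1}}}}
\newcommand{\Lbox}[1]{\ensuremath{\mathsf{LTL}^{\Box}_{\mathit{#1}}}}
\newcommand{\Luni}[1]{\ensuremath{\mathsf{LTL}^{\boxast}_{\mathit{#1}}}}
\newcommand{\BF}{\Box_{F}}
\newcommand{\BP}{\Box_{P}}
\newcommand{\BU}{{\boxast}}
\newcommand{\NF}{{\bigcirc}_{F}}
\newcommand{\NPr}{{\bigcirc}_{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\R}{\mathrel{R}}
\newcommand{\NL}{\textsc{NLogSpace}}
\newcommand{\PTime}{\textsc{PTime}}
\newcommand{\NP}{\textsc{NP}}
\newcommand{\PSpace}{\textsc{PSpace}}
\newcommand{\up}[1]{{\scriptsize[$\le$ Th.~\ref{#1}]}}
\newcommand{\low}[1]{{\scriptsize[$\ge$ Th.~\ref{#1}]}}

\title{A Short Proof of the Complexity Classification for Clausal Fragments of LTL}
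\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Artale, Kontchakov, Ryzhikov and Zakharyaschev determined the complexity of satisfiability for twelve clausal fragments of \LTL{} over $(\Z,<)$. We give a short, self-contained proof of their entire classification. The \NP{} upper bound for binary clauses is obtained by repeatedly squaring a 2CNF. The \NL{} upper bound for core clauses without next-time is obtained from a calculus of intervals whose derivations can be followed with three facts in memory.
\end{abstract}

\section{Introduction}

This paper concerns satisfiability in clausal fragments of the propositional temporal logic \LTL{} over the integers. The complexity of these fragments was settled by Artale, Kontchakov, Ryzhikov and Zakharyaschev~\cite{AKRZ13}. Our purpose is to reach the same classification by a shorter and more elementary route.

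Satisfiability in full \LTL{} is \PSpace-complete by a theorem of Sistla and Clarke~\cite{SC85}, and Chen and Lin~\cite{CL93} proved hardness already for Horn formulas. With `always' and `eventually' as the only temporal operators, the problem is \NP-complete, as shown by Ono and Nakamura~\cite{ON80}. Other classifications restrict the nesting of operators, the number of variables or the Boolean connectives~\cite{DS02,Markey04,BSSSV09}.

The classification in~\cite{AKRZ13} is based on a variant of Fisher's normal form~\cite{Fisher91}. \emph{Positive literals} $\lambda$ and \emph{formulas} $\varphi$ are defined by
\begin{align*}
\lambda \ &::= \ \bot \ \mid\ p \ \mid\ \NF\lambda \ \mid\ \NPr\lambda \ \mid\ \BF\lambda \ \mid\ \BP\lambda \ \mid\ \BU\lambda,\\
\varphi \ &::= \ \lambda \ \mid\ \neg\lambda \ \mid\ \BU(\neg\lambda_1\lor\dots\lor\neg\lambda_n\lor\lambda_{n+1}\lor\dots\lor\lambda_{n+m}) \ \mid\ \varphi_1\land\varphi_2,
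\end{align*}
where $p$ ranges over propositional variables and $n,m\ge 0$. The five operators refer, in this order, to the next moment, the previous moment, all later moments, all earlier moments and all moments. The disjunction in the second line is a \emph{clause}, and we often write it as an implication. Any clause is a \textit{bool}-clause. It is a \textit{horn}-clause if $m\le 1$, a \textit{krom}-clause if $n+m\le 2$, and a \textit{core}-clause if both inequalities hold. For each of these four kinds $\alpha$, the fragment $\Lall{\alpha}$ consists of the formulas whose clauses are all of kind $\alpha$. Its subfragment $\Lbox{\alpha}$ excludes $\NF$ and $\NPr$, and $\Luni{\alpha}$ also excludes $\BF$ and $\BP$.

\begin{theorem}[\cite{AKRZ13}]\label{th:main}
For each of the twelve fragments, satisfiability is complete, under log-space reductions, for the class shown in Table~\ref{tab}.
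\end{theorem}

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.4}\setlength{\tabcolsep}{5pt}
\begin{tabular}{cccc}\toprule
$\alpha$ & $\Lall{\alpha}$ & $\Lbox{\alpha}$ & $\Luni{\alpha}$\\\midrule
\textit{bool} & \PSpace{} \up{th:bool} & \NP{} \up{th:bool} & \NP{} \low{th:low}\\
\textit{horn} & \PSpace{} \low{th:low} & \PTime{} \up{th:horn} & \PTime{} \low{th:low}\\
\textit{krom} & \NP{} \up{th:krom} & \NP{} \low{th:col} & \NL{} \up{th:uni}\\
\textit{core} & \NP{} \low{th:primes} & \NL{} \up{th:core} & \NL{} \low{th:low}\\\bottomrule
\end{tabular}\\[6pt]
\caption{The classification. Upper bounds ($\le$) pass to smaller fragments and lower bounds ($\ge$) to larger ones, so the twelve marked bounds prove Theorem~\ref{th:main}.}\label{tab}
\end{table}

Most of the work in~\cite{AKRZ13} goes into two upper bounds. For $\Lall{krom}$, a few types and the distances between them are guessed, and the guess is verified using completeness of temporal resolution, unary automata, their Chrobak normal form~\cite{Chrobak86} and arithmetic progressions. Unary automata are also the tool for this fragment in the later papers~\cite{AKRZ14,AKKRWZ21}. For $\Lbox{core}$, there are two kinds of derivation, a safety condition on one of the rules, and three lemmas that shift and shorten derivations. We know of no essentially different proof of either bound.

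We replace this machinery with three observations. In Section~\ref{sec:types}, we note that a model can be certified by a short list of types, each reachable from its predecessor in one fixed graph. This is a lighter version of the structure lemma in~\cite{AKRZ13}, in the tradition of~\cite{ON80,SC85}. In Section~\ref{sec:krom}, the edge relation of the graph is a 2CNF. Its powers are then 2CNFs too, and can be computed by squaring. The ingredients are variable elimination~\cite{DP60,Krom67} and the doubling of path lengths~\cite{Savitch70}; Bozga, Iosif and Kone\v{c}n\'y~\cite{BIK13} use squaring in a similar way, as one step of an \NP{} bound for counter machines. In Section~\ref{sec:box}, we derive core literals on whole intervals of time, as is done for datalog with metric operators~\cite{BKRXZ18} (whose core fragments are studied in~\cite{WCKK20}). The only rule with two premises merges intervals, and it can be applied at most twice along a branch. This gives logarithmic space without any transformation of derivations.

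The propositional encodings in Theorems~\ref{th:uni} and~\ref{th:horn} and the reductions in Theorems~\ref{th:low}, \ref{th:primes} and~\ref{th:col} follow~\cite{AKRZ13,CL93}, with a few shortcuts, and are proved in full. We use the following textbook results without proof~\cite{Pap94}: \textsc{NPSpace} equals \PSpace; \NL{} is closed under complement; 3SAT and 3-colourability are \NP-complete; propositional Horn satisfiability is \PTime-complete; and 2SAT and directed reachability are \NL-complete. We also use the fact that the $m$th prime is $O(m^2)$~\cite{Apostol76}.

\section{Types and the Structure of Models}\label{sec:types}

An \emph{interpretation} $\M$ gives each variable a truth value at each moment $n\in\Z$. The literals $\NF\lambda$ and $\NPr\lambda$ hold at $n$ iff $\lambda$ holds at $n+1$ and at $n-1$, respectively. The literals $\BF\lambda$, $\BP\lambda$ and $\BU\lambda$ hold at $n$ iff $\lambda$ holds at all $m>n$, at all $m<n$ and at all $m\in\Z$, respectively; $\BU$ has the same meaning in front of a clause. A formula is \emph{satisfiable} if it holds at $0$ in some interpretation.

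For the upper bounds, we may assume that the input has the form
\begin{equation}\label{eq:nf}
\varphi \ = \ s\ \land\ \bigwedge\nolimits_{C\in\Phi}\BU C,
\end{equation}
where $s$ is a variable and $\Phi$ is a set of non-empty clauses without $\bot$. To achieve this, take fresh variables $s$ and $z$. Replace the conjuncts $\lambda$ and $\neg\lambda$ by $\BU(s\to\lambda)$ and $\BU(s\to\neg\lambda)$, replace $\bot$ and the empty clause by $z$, and add $s$ and $\BU\neg z$. This takes logarithmic space and preserves both satisfiability and the fragment. Except in Theorem~\ref{th:uni}, we also rewrite $\BU$ inside literals as the equivalent $\BP\BF$.

Let $\Lambda$ consist of $s$ and all positive literals occurring in $\Phi$, including those nested in other literals, and let $N=|\Lambda|$. We regard the members of $\Lambda$ as independent propositional variables, and subsets of $\Lambda$ as truth assignments. A \emph{type} is a subset of $\Lambda$ satisfying $\Phi$. A sequence $(t_n)_{n\in\Z}$ of types is a \emph{model} if $s\in t_0$ and, for all $n$ and all literals of the displayed forms in $\Lambda$,
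\begin{equation}\label{eq:model}
\begin{aligned}
\NF\lambda\in t_n &\iff \lambda\in t_{n+1}, &\qquad \BF\lambda\in t_n &\iff \lambda\in t_m \text{ for all } m>n,\\
\NPr\lambda\in t_n &\iff \lambda\in t_{n-1}, & \BP\lambda\in t_n &\iff \lambda\in t_m \text{ for all } m<n.
\end{aligned}
\end{equation}
By induction on literals, the models are exactly the sequences $t_n=\{\lambda\in\Lambda\mid \M,n\models\lambda\}$ with $\M,0\models\varphi$. So $\varphi$ is satisfiable iff it has a model.

Write $t\R t'$ if $t$ and $t'$ are types and, for all literals of the displayed forms in $\Lambda$,
\begin{equation}\label{eq:R}
\begin{aligned}
\NF\lambda\in t &\iff \lambda\in t', &\qquad \BF\lambda\in t &\implies \lambda,\BF\lambda\in t',\\
\NPr\lambda\in t' &\iff \lambda\in t, & \BP\lambda\in t' &\implies \lambda,\BP\lambda\in t.
\end{aligned}
\end{equation}
Let $R^+$ be the transitive closure of $R$. A sequence $(t_n)_{n\in\Z}$ of types is a \emph{run} if $t_n\R t_{n+1}$ for all $n$. A sequence of types is \emph{fulfilling} if each $\BF\lambda\in\Lambda$ satisfies one of the conditions
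\begin{description}
\item[(W$_1$)] all $t_n$ contain $\BF\lambda$;
\item[(W$_2$)] some $t_n$ contains $\BF\lambda$ but not $\lambda$;
\item[(W$_3$)] $\lambda\notin t_n$ for infinitely many $n>0$;
\end{description}
and each $\BP\lambda\in\Lambda$ satisfies one of their mirror images, with $\BP$ for $\BF$ and $n<0$ for $n>0$. Being fulfilling does not depend on the choice of the origin.

\begin{lemma}[runs]\label{l:run}
A sequence of types with $s\in t_0$ is a model iff it is a fulfilling run.
\end{lemma}
\begin{proof}
We treat $\BF\lambda$; the case of $\BP\lambda$ is symmetric.

$(\Rightarrow)$ Conditions~\eqref{eq:R} follow from~\eqref{eq:model}. The set $\{n\mid\lambda\notin t_n\}$ is empty, has a greatest element or is unbounded above. These cases give (W$_1$), (W$_2$) and (W$_3$), respectively.

$(\Leftarrow)$ The conditions on $\NF$ and $\NPr$ are part of~\eqref{eq:R}. If $\BF\lambda\in t_n$ then, by~\eqref{eq:R}, both $\lambda$ and $\BF\lambda$ belong to $t_m$ for all $m>n$. If $\BF\lambda\notin t_n$, we need an $m>n$ with $\lambda\notin t_m$. Condition (W$_1$) fails, and (W$_3$) provides such an $m$. So does (W$_2$): as $\BF\lambda$ persists along the run, any type containing it comes after $t_n$.\qed
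\end{proof}

A \emph{certificate} is a triple of non-empty words $u,v,w$, each consisting of at most $N$ types, such that some type in $v$ contains $s$, the sequence
\begin{equation}\label{eq:cert}
\cdots\, u\,u\,u\; v\; w\,w\,w\,\cdots
\end{equation}
is fulfilling, and each member of this sequence is $R^+$-related to the next one.

\begin{lemma}[certificates]\label{l:cert}
The formula $\varphi$ is satisfiable iff it has a certificate.
\end{lemma}
\begin{proof}
$(\Rightarrow)$ Take a model, which is a fulfilling run by Lemma~\ref{l:run}. Mark the moment $0$ and one witnessing moment for each box literal satisfying (W$_2$). Let $v$ list the types at the marked moments in temporal order. Call a type \emph{recurrent} if it equals $t_n$ for infinitely many $n>0$. Since there are finitely many types, we can form a word $w$ from one arbitrary recurrent type and, for each $\BF\lambda$ satisfying (W$_3$), one recurrent type without $\lambda$. Define $u$ symmetrically. There are fewer than $N$ box literals, so the three words have length at most $N$.

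By recurrence, \eqref{eq:cert} is a subsequence of the run. Hence its adjacent members are $R^+$-related and it inherits (W$_1$). It inherits (W$_2$) and (W$_3$) by the choice of $u$, $v$ and $w$.

$(\Leftarrow)$ Replace each $R^+$-step in~\eqref{eq:cert} by an $R$-path, and put the origin at a type containing $s$. The resulting run retains (W$_2$) and (W$_3$). It also retains (W$_1$), because $\BF\lambda$ is passed forward along $R$ and $\BP\lambda$ backward. By Lemma~\ref{l:run}, it is a model.\qed
\end{proof}

Apart from the requirement on $R^+$, a certificate can be checked in polynomial time: (W$_1$) and (W$_2$) concern the types in $uvw$, and (W$_3$) concerns those in $w$ or, for $\BP$, in $u$. The requirement on $R^+$ involves only the adjacent pairs in $uuvww$. Since there are at most $2^N$ types, what remains is to make fewer than $5N$ tests of the form
\begin{equation}\label{eq:test}
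t\mathrel{R^k}t' \quad\text{for some } k \text{ with } 1\le k\le 2^N.
\end{equation}

\begin{theorem}\label{th:bool}
Satisfiability is in \PSpace{} for $\Lall{bool}$ and in \NP{} for $\Lbox{bool}$.
\end{theorem}
\begin{proof}
Guess a certificate. A test~\eqref{eq:test} can be made in nondeterministic polynomial space by guessing the path one type at a time. Without $\NF$ and $\NPr$, the relation $R$ is transitive by~\eqref{eq:R}, and the test is just $t\R t'$.\qed
\end{proof}

When $\BU$ is the only operator, the order of the moments plays no role.

\begin{theorem}\label{th:uni}
Satisfiability for $\Luni{krom}$ is in \NL.
\end{theorem}
\begin{proof}
Let $X$ consist of $0$ and the literals of the form $\BU\lambda$ in $\Lambda$. Take a variable $\lambda^x$ for each $\lambda\in\Lambda$ and $x\in X$, and write $C^x$ for the clause $C$ with superscript $x$ on its literals. In logarithmic space we can construct the 2CNF
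\[
s^0,\qquad C^x,\qquad b^x\to\lambda^y,\qquad \lambda^b\to b^x,
\]
where $C\in\Phi$, $b=\BU\lambda\in\Lambda$ and $x,y\in X$. The last two groups of clauses force $b^x$ to hold iff $\lambda^y$ holds for all $y\in X$. Given a satisfying assignment, choose a surjection $h\colon\Z\to X$ with $h(0)=0$, and make $p$ true at $n$ iff $p^{h(n)}$ holds. The same equivalence follows by induction for every $\lambda\in\Lambda$, so $\varphi$ holds at $0$.

Conversely, let $\M,0\models\varphi$. Evaluate the variables with superscript $0$ at the moment $0$. Evaluate those with superscript $\BU\lambda$ at a moment where $\lambda$ fails, or at $0$ if there is none. This satisfies the 2CNF.\qed
\end{proof}

Four of the lower bounds are standard; the last one below is due to~\cite{CL93}.

\begin{theorem}\label{th:low}
Satisfiability is \NP-hard for $\Luni{bool}$, \PTime-hard for $\Luni{horn}$, \NL-hard for $\Luni{core}$ and \PSpace-hard for $\Lall{horn}$.
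\end{theorem}
\begin{proof}
A set of propositional clauses $C$ is satisfiable iff the conjunction of the $\BU C$ is. This gives the first two claims. It also gives the third, since a vertex $b$ of a digraph is unreachable from $a$ iff the core clauses $a$, $\neg b$ and $x\to y$, for the edges $(x,y)$, are satisfiable.

For the last claim, fix a deterministic polynomial-space machine deciding a \PSpace-complete language. Write its configurations on a given input as words $\#a_1\dots a_S\#$, with the state attached to the scanned symbol, and let halting configurations repeat. The $i$th symbol of the next configuration is then a fixed function $\delta(a_{i-1},a_i,a_{i+1})$. Take the conjunction of the variables $q_{i,a}$ such that $a$ is the $i$th symbol of the initial configuration, the formulas $\BU q_{0,\#}$ and $\BU q_{S+1,\#}$, all
\[
\BU\bigl(q_{i-1,a}\land q_{i,b}\land q_{i+1,c}\to\NF q_{i,\delta(a,b,c)}\bigr)\qquad(1\le i\le S),
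\]
and all $\BU\neg q_{i,a}$ such that $a$ carries the rejecting state. A satisfying interpretation makes the variables describing the $n$th configuration true at $n$, so the machine does not reject. If the machine accepts, its computation gives a satisfying interpretation, with the $q_{i,a}$ for $1\le i\le S$ false at negative moments.\qed
\end{proof}

\section{Binary Clauses and Repeated Squaring}\label{sec:krom}

We now show that satisfiability is \NP-complete for $\Lall{krom}$ and $\Lall{core}$. A relation between subsets of $\Lambda$ can be defined by a propositional formula $A(\vec x,\vec y)$, where $\vec x$ and $\vec y$ are two copies of $\Lambda$. If the clauses in $\Phi$ are binary, then $R$ is defined by a 2CNF, namely two copies of $\Phi$ together with the implications in~\eqref{eq:R}.

\begin{lemma}[composition]\label{l:comp}
Given 2CNFs $A(\vec x,\vec y)$ and $B(\vec y,\vec z)$, one can compute in polynomial time a 2CNF with $O(N^2)$ clauses that is equivalent to $\exists\vec y\,(A\land B)$.
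\end{lemma}
\begin{proof}
We eliminate the variables $y$ of $\vec y$ one by one. After tautologies and repetitions are deleted, the clauses mentioning $y$ have the forms $y\lor a_i$ and $\neg y\lor b_j$, where each $a_i$ and $b_j$ is $\bot$, another variable or the negation of another variable. We replace them with the clauses $a_i\lor b_j$. This is correct because
\[
\exists y\,\Bigl(\bigwedge_i(y\lor a_i)\land\bigwedge_j(\neg y\lor b_j)\Bigr)
\ \equiv\ \bigwedge_i a_i\ \lor\ \bigwedge_j b_j
\ \equiv\ \bigwedge_{i,j}(a_i\lor b_j).
\]
At every stage we have a 2CNF in at most $3N$ variables, and hence $O(N^2)$ distinct clauses.\qed
\end{proof}

\begin{theorem}\label{th:krom}
Satisfiability for $\Lall{krom}$ is in \NP.
\end{theorem}
\begin{proof}
Guess a certificate and, for each test~\eqref{eq:test}, the number $k$ in binary. Using $R^{2j}=R^j\circ R^j$ and $R^{2j+1}=R^{2j}\circ R$, compute a 2CNF for $R^k$ by at most $2N$ applications of Lemma~\ref{l:comp}. Evaluate it on $(t,t')$.\qed
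\end{proof}

For the lower bound, we follow~\cite{AKRZ13} in using the encoding by primes of Stockmeyer and Meyer~\cite{SM73}. We read truth as divisibility, so that every integer encodes an assignment.

\begin{theorem}\label{th:primes}
Satisfiability for $\Lall{core}$ is \NP-hard, even if only $\BU$ and $\NF$ are used.
\end{theorem}
\begin{proof}
Let $f$ be a 3CNF in $x_1,\dots,x_m$, and let $P_1,\dots,P_m$ be the first $m$ primes. For $n\in\Z$, let the assignment $\sigma_n$ make $x_i$ true iff $P_i$ divides $n$. Every assignment is of this form: take for $n$ the product of the primes of its true variables. For a clause $C$ of $f$, let $k_C=O(m^6)$ be the product of the primes of its variables. Whether $\sigma_n\models C$ depends only on $n\bmod k_C$.

Let $\varphi_f$ be the conjunction of $\neg\BU d$ and, for all clauses $C$ of $f$ and all $r$ with $0\le r<k_C$, the formulas
\[
c_{C,0},\qquad \BU\bigl(c_{C,r}\leftrightarrow\NF c_{C,(r+1)\bmod k_C}\bigr),\qquad \BU(c_{C,r}\to d)\ \text{ if }\sigma_r\not\models C.
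\]
Each equivalence stands for two core clauses, and $\varphi_f$ is computable in logarithmic space. In any interpretation satisfying $\varphi_f$, the variable $c_{C,n\bmod k_C}$ holds at $n$, for every $n\in\Z$. Hence $\sigma_n\models f$ whenever $d$ fails at $n$, and $d$ fails somewhere. Conversely, if $f$ is satisfiable, we satisfy $\varphi_f$ by making $c_{C,r}$ true at $n$ iff $n\equiv r\pmod{k_C}$, and $d$ true at $n$ iff $\sigma_n\not\models f$.\qed
\end{proof}

\section{Horn and Core Clauses with Boxes Only}\label{sec:box}

Let $\varphi$ be an $\Lbox{horn}$-formula of the form~\eqref{eq:nf}. We call $(-\infty,-N]$ and $[N,\infty)$ the \emph{tails} of $\Z$. A model is \emph{stable} if $t_n$ is constant on each tail.

\begin{lemma}[stable models]\label{l:stable}
If $\varphi$ is satisfiable, it has a stable model.
\end{lemma}
\begin{proof}
Take a certificate $u,v,w$, and let $t_-$ and $t_+$ be the intersections of the types in $u$ and in $w$, respectively. Since $R$ is transitive, $t\R t$ for every $t$ in $u$ or $w$. Moreover, every type in $u$ is $R$-related to the first type of $v$, and the last type of $v$ to every type in $w$. The relation $R$ is defined by a Horn formula, so it is closed under componentwise intersection. It follows that
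\[
\cdots\, t_-\,t_-\; v\; t_+\,t_+\,\cdots
\]
is a run. Conditions (W$_1$) and (W$_3$) survive the intersections. So does (W$_2$): a witness $t$ for it does not satisfy $t\R t$, and therefore lies in $v$. Put the origin at a type of $v$ containing $s$. By Lemma~\ref{l:run} we have a model, and it is stable because $v$ has length at most $N$.\qed
\end{proof}

\begin{theorem}\label{th:horn}
Satisfiability for $\Lbox{horn}$ is in \PTime.
\end{theorem}
\begin{proof}
Take variables $\lambda^n$ for $\lambda\in\Lambda$ and $|n|\le N$. Let $\lambda^n$ denote $\lambda^N$ if $n>N$, and $\lambda^{-N}$ if $n<-N$. The stable models are then exactly the assignments satisfying
\[
s^0,\qquad C^n,\qquad (\BF\lambda)^n\leftrightarrow\bigwedge_{m>n}\lambda^m,\qquad (\BP\lambda)^n\leftrightarrow\bigwedge_{m<n}\lambda^m,
\]
for all $n\in\Z$, $C\in\Phi$ and box literals in $\Lambda$. Each conjunction has at most $2N+1$ distinct members, and the instances with $|n|>N+1$ repeat those with $|n|=N+1$. So this is a propositional Horn formula of polynomial size, and Lemma~\ref{l:stable} applies.\qed
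\end{proof}

\subsection{Interval Derivations for Core Clauses}

Suppose now that the clauses in $\Phi$ are core. They have the forms $\lambda$, $\lambda\to\mu$ and $\neg\lambda\lor\neg\mu$, where we read $\neg\lambda$ as $\neg\lambda\lor\neg\lambda$.

For $J\subseteq\Z$, let $\widehat J$ be the union of $J$ with the tails that it meets. In a stable model, a literal that holds throughout $J$ holds throughout $\widehat J$. Let $\mathcal I$ consist of $\{0\}$ and the sets $\widehat J$ for unbounded intervals $J$. Explicitly, its members are
\[
\{0\},\qquad [n,\infty)\ \text{ and }\ (-\infty,-n]\quad(-N<n\le N),\qquad \Z.
\]
The \emph{rank} of an interval is the number of directions in which it is unbounded: $0$ for $\{0\}$, $1$ for the rays and $2$ for $\Z$.

A \emph{fact} is a pair $(\lambda,I)\in\Lambda\times\mathcal I$, read as `$\lambda$ holds throughout $I$'. The \emph{axioms} are $(s,\{0\})$ and the facts $(\lambda,\Z)$ for positive unit clauses $\lambda\in\Phi$. The rules are
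\begin{description}\itemsep=3pt
\item[(D$_1$)] $(\lambda,I)\Rightarrow(\mu,I)$, if $\lambda\to\mu$ is in $\Phi$;
\item[(D$_2$)] $(\BF\lambda,I)\Rightarrow(\lambda,\widehat J\,)$, where $J=\{m\mid m>n\text{ for some }n\in I\}$;
\item[(D$_3$)] $(\lambda,I)\Rightarrow(\BF\lambda,\widehat J\,)$, where $J=\{n-1\mid n\in I\}$, if $I$ is unbounded above and $\BF\lambda\in\Lambda$;
\item[(D$_4$)] $(\lambda,I),(\lambda,J)\Rightarrow(\lambda,I\cup J)$, if $I\cup J$ is an interval other than $I$ and $J$;
\end{description}
together with the mirror images of (D$_2$) and (D$_3$) for $\BP$. For instance, the clauses $s\to\BF q$ and $\BF q\to q$ yield $q$ on $[1,\infty)$, then on $[0,\infty)$, and so on, until the ray meets the left tail and $(q,\Z)$ is derived.

Rule (D$_4$) applies in two situations only. It joins $\{0\}$ to an adjacent ray, giving $[0,\infty)$ or $(-\infty,0]$, or it joins two opposite rays, giving $\Z$. Thus its conclusion is again a fact. Inspecting the other rules as well, we obtain:
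\begin{itemize}
\item[$(*)$] no premise of a rule has greater rank than the conclusion, and one premise of (D$_4$) has strictly smaller rank than the conclusion.
\end{itemize}
A \emph{clash} is a pair of derivable facts $(\lambda,I)$ and $(\mu,J)$ such that $\neg\lambda\lor\neg\mu$ is in $\Phi$ and $I\cap J\ne\emptyset$.

\begin{lemma}[soundness and completeness]\label{l:clash}
The formula $\varphi$ is satisfiable iff there is no clash.
\end{lemma}
\begin{proof}
$(\Rightarrow)$ By Lemma~\ref{l:stable}, there is a stable model. The axioms are true in it and the rules preserve truth, so there is no clash.

$(\Leftarrow)$ Let $t_n$ be the set of $\lambda$ such that $(\lambda,I)$ is derivable for some $I$ containing $n$. The axioms, (D$_1$) and the absence of clashes ensure that every $t_n$ is a type and that $s\in t_0$. We check~\eqref{eq:model} for $\BF\lambda\in\Lambda$; the case of $\BP\lambda$ is symmetric. If $\BF\lambda\in t_n$, then $\lambda\in t_m$ for all $m>n$ by (D$_2$).

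Conversely, let $\lambda\in t_m$ for all $m>n$. Among the finitely many $I$ such that $n+1\in I$ and $(\lambda,I)$ is derivable, choose a maximal one. Suppose $I$ has a greatest element $k$. Then $\lambda\in t_{k+1}$, so $(\lambda,J)$ is derivable for some $J$ containing $k+1$. The union $I\cup J$ is an interval, and $(\lambda,I\cup J)$ is derivable, either because $I\cup J=J$ or by (D$_4$). This contradicts maximality. Hence $I$ is unbounded above, and (D$_3$) gives $\BF\lambda\in t_n$.\qed
\end{proof}

\begin{theorem}\label{th:core}
Satisfiability for $\Lbox{core}$ is in \NL.
\end{theorem}
\begin{proof}
For $r=0,1,2$, we define a nondeterministic procedure $\mathsf{Derive}_r$ that stores one fact of rank at most $r$. It starts with an axiom and repeatedly replaces the stored fact with the conclusion of a rule having that fact as a premise. To apply (D$_4$), which by $(*)$ requires $r>0$, it obtains the other premise by calling $\mathsf{Derive}_{r-1}$. At any time it may stop and return the stored fact.

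Only derivable facts are returned. Conversely, $\mathsf{Derive}_r$ can return every derivable fact of rank at most $r$. This follows by induction on $r$ and, for fixed $r$, on the derivation: by $(*)$, the premises of the last rule have rank at most $r$ and, if there are two, one of them has rank at most $r-1$.

During a run of $\mathsf{Derive}_2$, at most three calls are active at a time. Each stores a pointer to a literal in the input and one of the $4N+2$ intervals, so logarithmic space suffices. A clash can therefore be found in \NL{} by calling $\mathsf{Derive}_2$ twice and testing the results. The theorem follows from Lemma~\ref{l:clash} and the closure of \NL{} under complement.\qed
\end{proof}

One entry of Table~\ref{tab} remains. We use the reduction from~\cite{AKRZ13}, with nested boxes in place of auxiliary variables.

\begin{theorem}\label{th:col}
Satisfiability for $\Lbox{krom}$ is \NP-hard.
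\end{theorem}
\begin{proof}
Given a graph $(V,E)$, regard its vertices as variables and take
\[
\bigwedge_{x\in V}\bigl(\neg\BF x\ \land\ \BF\BF\BF\BF x\bigr)\ \land\ \bigwedge_{\{x,y\}\in E}\BU(x\lor y).
\]
The first part says that each $x$ fails at some $n\ge1$ and holds at all $n\ge4$. So $x$ fails at one of the moments $1,2,3$, which we take as its colour. By the second part, adjacent vertices get different colours. Conversely, given a proper colouring $c\colon V\to\{1,2,3\}$, we satisfy the formula by making each $x$ false at $c(x)$ and true elsewhere.\qed
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{Conclusion}

We have reproved the classification of~\cite{AKRZ13} by tracing each restriction on the syntax to a property of one relation $R$ on types. Without next-time operators, $R$ is transitive. For Horn clauses, it is closed under intersection. For binary clauses, all its powers have small 2CNF definitions. Core clauses without next-time have one further property: derivations branch only when two intervals are merged, and an interval can become unbounded in only two directions.

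\end{document}
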